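\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\SET}{\mathbf{SET}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Sem}{\mathrm{Sem}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\lt}[1]{\langle #1\rangle}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\defemph}[1]{\textbf{#1}}

\title{The recognition problem\\ for categories of models}
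\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every notion of model in Fujii's unified framework for algebraic theories gives rise to a structure-semantics adjunction. Fujii asked for an intrinsic characterisation, in the manner of Beck's theorem, of the forgetful functors obtained in this way. We answer the question in the negative, already over the category of sets. The key observation is that a functor can force a model to exist without determining which of its objects that model is. Using this, we associate with two graphs a functor which is the forgetful functor of a category of models exactly when there is a homomorphism between the graphs. The construction works over sets, over every non-semisimple idempotent complete additive category, and over every category fully containing one of these. Over such a base the class of forgetful functors is not axiomatisable in any infinitary logic $\mathcal{L}_{\infty\lambda}$, and it has a member which is fixed by no structure-semantics adjunction. Over sets it is not closed under retracts. Over a suitable finite base, membership is NP-complete for finite categories and $\Sigma^1_1$-complete for countable ones.
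\end{abstract}

\tableofcontents

\section{Introduction}

A category of algebras comes with a forgetful functor, and much of categorical algebra consists in reading information off that functor. For monads this can be done completely. The structure-semantics adjunction recovers a monad from its forgetful functor \cite{Street}, and Beck's theorem recognises the functors which occur by their intrinsic properties \cite[Section~VI.7]{MacLane}.

Fujii \cite{Fujii} introduced a framework containing monads, clones, operads and PROPs. A \emph{metatheory} is a monoidal category $\cat M$, a \emph{theory} is a monoid in it, and a \emph{metamodel} of $\cat M$ in a category $\cat C$ specifies what a model of a theory in $\cat C$ is. He proved that every metamodel induces an adjunction
\begin{equation}\label{eq:strsem}
\Str\colon\CAT/\cat C\rightleftarrows\Th(\widehat{\cat M})^\op\colon\Sem,\qquad \Str\dashv\Sem,
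\end{equation}
where $\widehat{\cat M}=[\cat M^\op,\SET]$ \cite[Section~9]{Fujii}. Let us call a functor into $\cat C$ \emph{realisable} if it is isomorphic over $\cat C$ to the forgetful functor of a category of models, for some metatheory, theory and metamodel. The adjunctions (\ref{eq:strsem}) produce all realisable functors, but do not tell us how to recognise one. An intrinsic characterisation is posed as a major open problem in \cite[Sections~1 and~8]{Fujii}.

Our aim is to determine how complicated this class of functors is. Call a large category \emph{wild} if it admits a fully faithful functor either from $\Set$, or from an idempotent complete additive category which is not semisimple. The categories of sets, posets, topological spaces, small categories, monoids, groups and finite groups are wild. So is the category of modules over any non-semisimple ring. Our main result, Theorem~\ref{thm:main}, constructs for every wild $\cat C$ and all graphs $\Gamma$ and $H$ a functor $V_{\Gamma,H}$ into $\cat C$ such that, when $\Gamma$ has no isolated vertex,
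\[
V_{\Gamma,H}\text{ is realisable}\quad\Longleftrightarrow\quad\text{there is a graph homomorphism }\Gamma\longrightarrow H.
\]

\medskip

The idea is as follows. For each edge of $\Gamma$ we take a finite diagram whose presence in a category of models forces a further model to exist. The new model is a subquotient of the given ones, but the intermediate subobjects and quotients live only in a larger base category. Hence no homomorphism visible over $\cat C$ says which object the new model is. The only candidates are the objects representing edges of $H$, and a consistent choice of candidates is a graph homomorphism. Sections~\ref{sec:models} and~\ref{sec:subquotient} prepare the tools, and Section~\ref{sec:graphs} carries out the construction.

\medskip

In Section~\ref{sec:recognition} we return to Fujii's problem. The word ``intrinsic'' is informal, and we consider three ways of making it precise.
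\begin{itemize}
\item \emph{Logical axioms.} Over a wild base, the realisable functors are not axiomatisable in $\mathcal L_{\infty\lambda}$ for any $\lambda$ (Theorem~\ref{thm:logic}).
\item \emph{Checkable conditions.} Over one fixed finite base, realisability is NP-complete for finite categories and $\Sigma^1_1$-complete for countable categories (Theorem~\ref{thm:complexity}).
\item \emph{Creation or lifting properties.} Over a wild base, the realisable functors are not closed under equalisers, and over $\Set$ they are not closed under retracts (Corollary~\ref{cor:equaliser} and Theorem~\ref{thm:retract}).
\end{itemize}
We conclude in Section~\ref{sec:strsem} with the adjunctions (\ref{eq:strsem}) themselves. Over every wild base there is a category of models at which the unit is non-invertible for \emph{every} choice of metatheory and metamodel.

\medskip

Earlier recognition theorems of this kind assume more about the functor. Pavl\'ik \cite{Pavlik} replaces the left adjoint in Beck's theorem by a pointwise codensity monad. Sch\"appi \cite{Schappi} studies an adjunction for comonads in enriched profunctors, closely related to the one in Section~\ref{subsec:words}, and proves that its unit is an equivalence under conditions which include flatness. Lucatelli Nunes \cite{Nunes} characterises monadicity by means of descent. The failure of semantics functors to be fully faithful is studied by Avery \cite{Avery}. The idea of answering a representation problem negatively, by showing that the range of a functor has no infinitary axiomatisation, is taken from Wehrung \cite{Wehrung}; our method is different.

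We do not classify all base categories. Some hypothesis is needed, since over the terminal category the realisable functors are exactly those with discrete domain.

\section{Set theoretic conventions}

We follow \cite[Section~2]{Fujii}. Thus \defemph{small} and \defemph{large} refer to two universes $\cat U_1\in\cat U_2$, the categories $\Set$ and $\SET$ consist of the small and the large sets, and $\CAT$ is the category of large categories. The axiom of choice is assumed. Posets, graphs and cardinals are large. \defemph{Graphs} are undirected and have no loops, so that an edge is a two-element set of vertices. The complete graph on a set $\kappa$ is denoted by $K_\kappa$.

\section{Metamodels and models}\label{sec:models}

\subsection{A calculus for models}

A \defemph{metatheory} is a large monoidal category $(\cat M,I,\otimes)$, and a \defemph{theory} is a monoid $\mathsf T=(T,\eta,\mu)$ in $\cat M$. A \defemph{metamodel} of $\cat M$ in a large category $\cat C$ is a functor $\Phi\colon\cat M^\op\times\cat C^\op\times\cat C\longrightarrow\SET$ with elements $1_C\in\Phi_I(C,C)$ and products
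\[
\Phi_G(B,C)\times\Phi_F(A,B)\longrightarrow\Phi_{G\otimes F}(A,C),\qquad (y,x)\longmapsto y\cdot x,
\]
which are natural, associative and unital \cite[Section~7]{Fujii}. We write the action of morphisms of $\cat C$ by juxtaposition, and that of a morphism $\alpha$ of $\cat M$ as $\alpha^*$. Naturality in $\cat C$ then reads
\[
(yb)\cdot x=y\cdot(bx),\qquad c(y\cdot x)a=(cy)\cdot(xa),\qquad f1_A=1_Bf.
\]
A \defemph{model} of $\mathsf T$ is a pair $(C,\xi)$ with $\xi\in\Phi_T(C,C)$, $\eta^*\xi=1_C$ and $\mu^*\xi=\xi\cdot\xi$. A \defemph{homomorphism} $(C,\xi)\longrightarrow(C',\xi')$ is a morphism $f$ with $f\xi=\xi'f$. These form a category $\Mod(\mathsf T,\Phi)$ over $\cat C$.

\begin{definition}
A functor $V\colon\cat A\longrightarrow\cat C$ is \defemph{realisable} if it is isomorphic in $\CAT/\cat C$ to the forgetful functor of some $\Mod(\mathsf T,\Phi)$.
\end{definition}

We shall use two ways of obtaining new models from old ones.

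\begin{lemma}\label{lem:new}
Let $(X,\xi)$ be a model, and let $i\colon N\longrightarrow X$ and $r\colon X\longrightarrow N$ satisfy $ri=\id$.
\begin{enumerate}
\item If some $t\colon X\longrightarrow X$ satisfies $r\xi t=r\xi$ and $t\xi i=ir\xi i$, then $(N,r\xi i)$ is a model.
\item If $\zeta\in\Phi_T(N,N)$ satisfies $i\zeta=\xi i$, then $(N,\zeta)$ is a model.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the element in question is $\zeta=r\xi i$, and $\eta^*\zeta=r1_Xi=1_N$. Moreover $\mu^*\zeta=(r\xi)\cdot(\xi i)$. In the first case this equals
\[
(r\xi t)\cdot(\xi i)=(r\xi)\cdot(t\xi i)=(r\xi)\cdot(i\zeta)=\zeta\cdot\zeta.
\]
In the second case it equals $(r\xi)\cdot(i\zeta)=\zeta\cdot\zeta$ directly.
\end{proof}

\subsection{The metamodel generated by a functor}\label{subsec:words}

Let $\Delta_a$ be the monoidal category of finite ordinals and monotone maps, and let $\mathsf U$ be its monoid $(\mathbf 1,\eta,\mu)$. Every functor $V\colon\cat A\longrightarrow\cat C$ generates a metamodel $\Phi^V$ of $\Delta_a$, and $V\longmapsto\Phi^V$ is left adjoint to $\Mod(\mathsf U,-)$ \cite[end of Section~8]{Fujii}. We recall the construction in terms of words.

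A \defemph{word of length $n$} from $B$ to $C$ is an expression
\[
a_n\lt{A_n}a_{n-1}\cdots a_1\lt{A_1}a_0,
\]
where the \defemph{letters} $A_k$ are objects of $\cat A$, and $a_0\colon B\to VA_1$, $a_k\colon VA_k\to VA_{k+1}$ and $a_n\colon VA_n\to C$ are morphisms of $\cat C$. Identity morphisms are omitted from the notation. The \defemph{composite} of the word is $a_n\cdots a_0$. The set $\Phi^V_n(B,C)$ consists of these words modulo the \defemph{coend relation}, generated by replacing a segment $b\,Vf\lt Aa$ by $b\lt{A'}Vf\,a$ for $f\colon A\longrightarrow A'$. In particular $\Phi^V_0=\cat C(-,-)$. The product is concatenation. A monotone map $\alpha$ acts by replacing each letter with as many copies of it as the corresponding fibre of $\alpha$ has elements. Thus $\eta^*(b\lt Aa)=ba$ and $\mu^*(b\lt Aa)=b\lt A\lt Aa$, and each $(VA,\lt A)$ is a model of $\mathsf U$.

The next criterion supplies the upper bounds in Theorem~\ref{thm:complexity}.

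\begin{proposition}\label{prop:upper}
A functor $V\colon\cat A\longrightarrow\cat C$ is realisable if and only if there is an equivalence relation $\approx$ on words of length $1$ and on words of length $2$ such that:
\begin{enumerate}
\item $\approx$ contains the coend relation, and related words have the same composite;
\item $\approx$ is preserved by the actions of $\cat C$, by the monotone maps between $\mathbf 1$ and $\mathbf 2$, and by the concatenation of two words of length $1$;
\item $A\longmapsto(VA,\lt A)$ is an isomorphism from $\cat A$ to the following category $\cat A_\approx$. Its objects are the pairs $(C,[\xi])$, where $[\xi]$ is the class of a word of length $1$ with composite $\id_C$ and $\mu^*\xi\approx\xi\cdot\xi$. Its morphisms are the $f$ with $f\xi\approx\xi'f$.
\end{enumerate}
In that case $V$ is realised by $\mathsf U$ and a metamodel $\Psi$ of $\Delta_a$ with $\Psi_0=\cat C(-,-)$.
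\end{proposition}
\begin{proof}
Suppose $\cat A=\Mod(\mathsf T,\Phi)$. Evaluate words in $\Phi_T$ and $\Phi_{T\otimes T}$ by reading each letter as the structure of the model it names. Declare two words related if they have the same composite and the same value. The first two clauses follow from the axioms for metamodels and models. Evaluation is a fully faithful functor $\cat A_\approx\longrightarrow\cat A$ which is injective on objects, and $A\longmapsto(VA,\lt A)$ is a section of it. Hence both functors are isomorphisms.

Conversely, let $\Psi_0=\cat C(-,-)$, and let $\Psi_1$ and $\Psi_2$ be the quotients by $\approx$. They inherit the actions of monotone maps between $\mathbf 0,\mathbf 1,\mathbf 2$, and the products of total length at most $2$. Extend them by right Kan extension: an element of $\Psi_n(B,C)$ is a family $(x_\alpha\in\Psi_k(B,C))$, indexed by the monotone maps $\alpha\colon\mathbf k\longrightarrow\mathbf n$ with $k\le2$, such that $\beta^*x_\alpha=x_{\alpha\beta}$. A monotone map into $\mathbf m+\mathbf n$ is uniquely a sum $\alpha+\alpha'$, and we put $(y\cdot x)_{\alpha+\alpha'}=y_\alpha\cdot x_{\alpha'}$. Each component of each metamodel axiom is then an equation of total length at most $2$, and holds because it holds in $\Phi^V$. So $\Psi$ is a metamodel, and $\Mod(\mathsf U,\Psi)\cong\cat A_\approx$.
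\end{proof}

\subsection{Change of base}

All our examples come from posets. Given a functor $L\colon R\longrightarrow\cat C$ from a poset, define a category $R^\sharp$ and a functor $L^\sharp\colon R^\sharp\longrightarrow\cat C$ as follows.
\begin{itemize}
\item An object over $C$ is a pair $(\rho,\psi)$, where $\rho\in R$ and $\psi\colon L\rho\longrightarrow C$ is an isomorphism.
\item There is one morphism $(\rho,\psi)\longrightarrow(\rho',\psi')$ if $\rho\le\rho'$, and none otherwise. It lies over $\psi'\circ L(\rho\le\rho')\circ\psi^{-1}$.
\end{itemize}
We identify $\rho$ with $(\rho,\id)$.

\begin{lemma}\label{lem:base}
Let $J\colon\cat C\longrightarrow\cat C'$ be a functor between large categories.
\begin{enumerate}
\item The pullback along $J$ of a realisable functor is realisable.
\item Suppose that $J$ is fully faithful and that idempotents split in $\cat C$. Then $L^\sharp$ is realisable if and only if $(JL)^\sharp$ is.
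\end{enumerate}
\end{lemma}
\begin{proof}
For the first clause use the metamodel $\Phi(J-,J-)$. This also proves one half of the second clause, since $L^\sharp$ is the pullback of $(JL)^\sharp$.

Now let $L^\sharp$ be realised by $\Psi$ as in Proposition~\ref{prop:upper}. Put $\Psi'_0=\cat C'(-,-)$ and, for $n\geq1$,
\[
\Psi'_n(A,B)=\int^{C,D\in\cat C}\cat C'(JD,B)\times\Psi_n(C,D)\times\cat C'(A,JC).
\]
Since $J$ is fully faithful, the structure of $\Psi$ makes $\Psi'$ a metamodel, and $\Psi'(J-,J-)\cong\Psi$. The unit axiom exhibits the carrier of any model for $\Psi'$ as a retract of some $JC$. As idempotents split in $\cat C$, that carrier is isomorphic to an object in the image of $J$. Hence $(\rho,\psi)\longmapsto\psi\xi_\rho\psi^{-1}$, where $\xi_\rho$ is the structure of $\rho$, is an isomorphism from $(JL)^\sharp$ to $\Mod(\mathsf U,\Psi')$.
\end{proof}

\section{Subquotient diagrams}\label{sec:subquotient}

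This section provides the tool with which we prove our examples realisable. Let $\cat D$ be a large category in which the epimorphisms and monomorphisms form a factorisation system. Given $L\colon R\longrightarrow\cat D$, we write $\sigma\mono\rho$ if $\sigma\le\rho$ and $L(\sigma\le\rho)$ is monic, and call $\sigma$ a \defemph{subobject} of $\rho$. \defemph{Quotients} $\rho\epi\sigma$ are defined dually.

\begin{definition}
A functor $L\colon R\longrightarrow\cat D$ from a poset is a \defemph{subquotient diagram} if:
\begin{description}
\item[(S0)] no strict inequality is sent to an isomorphism;
\item[(S1)] every $\rho\le\rho'$ factors as $\rho\epi\sigma\mono\rho'$;
\item[(S2)] any two subobjects of an element have a lower bound for which the resulting square in $\cat D$ is a pullback;
\item[(S3)] any two quotients of an element have an upper bound for which the resulting square in $\cat D$ is a pushout.
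\end{description}
\end{definition}

The coend relation is of the same kind as the one in Isbell's zigzag theorem \cite{Isbell}. For a subquotient diagram it can be analysed by a Church--Rosser argument.

\begin{proposition}\label{prop:CR}
If $L$ is a subquotient diagram, then $(\rho,\psi)\longmapsto\psi\lt\rho\psi^{-1}$ is an isomorphism $R^\sharp\cong\Mod(\mathsf U,\Phi^L)$ over $\cat D$. In particular $L^\sharp$ is realisable.
\end{proposition}
\begin{proof}
First we note:
\begin{equation}\label{eq:cart}
\text{if $\sigma\mono\rho$, $\tau\le\rho$, and $L(\tau\le\rho)$ factors through $L(\sigma\le\rho)$, then $\tau\le\sigma$.}
\end{equation}
Indeed, write $\tau\epi\tau'\mono\rho$. By orthogonality $L(\tau'\le\rho)$ also factors through $L(\sigma\le\rho)$. So the lower bound of $\tau'$ and $\sigma$ given by (S2) maps isomorphically to $L\tau'$, and equals $\tau'$ by (S0). The dual of (\ref{eq:cart}) holds as well.

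A \emph{reduction} of a word replaces a segment $b\lt\rho a$ in one of two ways:
\begin{itemize}
\item by $bm\lt\sigma a'$, where $\sigma\mono\rho$, $m=L(\sigma\le\rho)$ and $a=ma'$;
\item by $b'\lt\sigma ea$, where $\rho\epi\sigma$, $e=L(\rho\le\sigma)$ and $b=b'e$.
\end{itemize}
We allow $\sigma=\rho$. By (S1), reductions generate the coend relation.

We claim that the results of two reductions of a word have a common one-step reduct. Suppose first that both act on the same letter. If both pass to subobjects, use (S2), and if both pass to quotients, use (S3). If the results are $bm\lt\sigma a'$ and $b'\lt{\sigma'}ea$, factor $\sigma\le\sigma'$ as $\sigma\epi\tau\mono\sigma'$, so that $em=m'e'$. Both results then reduce to $b'm'\lt\tau e'a'$. Suppose next that they act on different letters. They then commute, except possibly when both factor the morphism $b$ between two adjacent letters, say $b=b'e=mb''$. In that case take $d$ with $de=b''$ and $md=b'$. Both results reduce to the word having the two new letters with $d$ between them. This proves the claim. It follows that two words are equal in $\Phi^L$ only if they have a common iterated reduct.

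Suppose that $f\lt\rho=\lt{\rho'}f$, and let $b\lt\tau a$ be a common iterated reduct. By (\ref{eq:cart}) and its dual, the property ``$\rho\le\tau$ and $a=L(\rho\le\tau)$'' is preserved by reductions, and it holds for $f\lt\rho$. Dually $\tau\le\rho'$ and $b=L(\tau\le\rho')$. Hence $f=ba=L(\rho\le\rho')$. So our functor is fully faithful, and by (S0) it is injective on objects.

Finally let $\xi=r\lt\rho i$ be a model on $C$. Then $ri=\id$, and the words $r\lt\rho\lt\rho i$ and $r\lt\rho ir\lt\rho i$ have a common iterated reduct $c\lt{\tau'}b\lt\tau a$, with $cba=\id$. The property ``$\tau\le\tau'$ and $b=L(\tau\le\tau')$'' holds for the first word, and is preserved by reductions by (\ref{eq:cart}) and its dual. The equation $b=bacb$ holds for the second word. It too is preserved, since a reduction either composes $b$ with a morphism or cancels an epimorphism or a monomorphism from it. Thus $L(\tau\le\tau')$ is the split epimorphism $cb$ followed by the split monomorphism $ba$. Write $\tau\epi\sigma\mono\tau'$ and $e=L(\tau\le\sigma)$. By uniqueness of factorisations there is an isomorphism $\psi\colon L\sigma\longrightarrow C$ with $\psi e=cb$. Deleting the left letter from our words gives
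\[
\xi=cb\lt\tau a=\psi e\lt\tau a=\psi\lt\sigma ea=\psi\lt\sigma\psi^{-1}.
\]
So our functor is surjective on objects.
\end{proof}

\section{Graph homomorphisms and categories of models}\label{sec:graphs}

\subsection{Links}

Let $\cat D$ be as in Section~\ref{sec:subquotient}, and assume that it has an initial object $0$ all of whose outgoing morphisms are monic. Let $\cat C$ be a full subcategory containing $0$. An object of $\cat D$ is \defemph{hidden} if it is not isomorphic to an object of $\cat C$.

\begin{definition}
A \defemph{link} over $\cat C$ consists of a commutative diagram in $\cat D$
\begin{equation}\label{eq:link}
\begin{tikzcd}[row sep=small]
W \ar[r,tail,"w_j"] & S \ar[rrr,tail,"s"] & & & Y_2 \ar[dr,two heads] & \\
& & & Y \ar[ur,two heads,"p_2"] \ar[dr,two heads,"p_1"] & & \bar Y\\
Q \ar[uu,tail] \ar[r,tail] \ar[dd,two heads] & P \ar[uu,tail] \ar[dd,two heads] \ar[rr,tail] & & X \ar[r,tail,"x"'] \ar[dl,two heads,"q_1"'] \ar[dr,two heads,"q_2"'] & Y_1 \ar[ur,two heads] & \\
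& & X_1 \ar[dr,two heads] & & X_2 \ar[dl,two heads] & \\
E \ar[r,tail,"\iota_j"'] & N \ar[rr,tail] & & \bar X & &
\end{tikzcd}
\end{equation}
for each $j\in\{0,1\}$, in which only $w_j$, $\iota_j$ and $Q\longrightarrow P$ depend on $j$, subject to the following conditions.
\begin{description}
\item[(L1)] The arrows are monic or epic as drawn, and none is invertible. No object is initial. The composites $X\to\bar Y$, $S\to\bar Y$, $P\to X_1$ and $P\to X_2$ are monic.
\item[(L2)] $\bar X$ is the pushout of $q_1,q_2$, and $\bar Y$ is the pushout of $p_1,p_2$. The object $P$ is the pullback of $X\to\bar Y\leftarrow S$, and $Q$ is the pullback of $w_j$ and $P\to S$. The pullbacks of $w_0,w_1$ and of $\iota_0,\iota_1$ are $0$.
\item[(L3)] $P$, $Q$ and $\bar X$ are hidden, $\bar Y$ is either hidden or in $\cat C$, and the other objects are in $\cat C$. The pair $\iota_0,\iota_1$ is a coproduct diagram in $\cat C$, and the pair $w_0,w_1$ is not.
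\item[(L4)] There are $i\colon N\to X$, $r\colon X\to N$ and $t,t'\colon X\to X$ such that $r$ factors through both $q_1$ and $q_2$, and
\[
ri=\id,\qquad q_2t'=q_2,\qquad q_1t'=q_1t.
\]
\item[(L5)] There are $i_Y\colon N\to Y$, $i_S\colon N\to S$ and a retraction $\pi\colon\bar Y\to X$ of $X\to\bar Y$, whose restriction to $S$ we denote by $\pi_S$, such that
\[
p_1i_Y=xi,\qquad p_2i_Y=si_S,\qquad t\pi_S=ir\pi_S.
\]
\item[(L6)] There are $i_W\colon E\to W$ and $r_W\colon W\to E$ such that $i_S\iota_j=w_ji_W$ and $r\pi_Sw_j=\iota_jr_W$ for $j=0,1$.
\end{description}
\end{definition}

Conditions (L1)--(L3) will allow us to build subquotient diagrams. Conditions (L4)--(L6) serve the following lemma.

\begin{lemma}\label{lem:force}
Fix a theory and a metamodel in $\cat C$. Suppose that $X,X_1,X_2,Y,Y_1,Y_2,S$ carry model structures for which $q_1,q_2,p_1,p_2,x,s$ are homomorphisms.
\begin{enumerate}
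\item The element $\zeta=r\xi_Xi$ is a model structure on $N$.
\item If $(W,\xi_W)$ is a model for which $w_j$ is a homomorphism, then $r_W\xi_Wi_W$ is a model structure on $E$, and $\iota_j$ is a homomorphism from it to $(N,\zeta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $r=r_kq_k$ for $k=1,2$. Then $r\xi_X=r_k\xi_{X_k}q_k$, so $r\xi_X=r\xi_Xt'=r\xi_Xt$ by (L4). Let $\pi_k\colon Y_k\longrightarrow X$ be the composite of $Y_k\longrightarrow\bar Y$ with $\pi$. It is a morphism of $\cat C$, and $\pi_1p_1=\pi_2p_2$. By (L5),
\[
\xi_Xi=\pi_1x\xi_Xi=\pi_1\xi_{Y_1}p_1i_Y=\pi_1p_1\xi_Yi_Y=\pi_2\xi_{Y_2}p_2i_Y=\pi_2s\xi_Si_S=\pi_S\xi_Si_S.
\]
Hence $t\xi_Xi=ir\xi_Xi$, and Lemma~\ref{lem:new} gives the first clause. By (L6),
\[
\zeta\iota_j=r\pi_S\xi_Sw_ji_W=r\pi_Sw_j\xi_Wi_W=\iota_jr_W\xi_Wi_W.
\]
The codiagonal is a retraction of $\iota_j$, so Lemma~\ref{lem:new} gives the second clause.
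\end{proof}

\subsection{A link over sets}\label{subsec:set}

Let $M$ be the monoid of all functions $\NN\longrightarrow\NN$, and let $\cat D$ be the category of small right $M$-sets. For a set $Z$, the set $Z^\NN$ of sequences is an $M$-set by precomposition. Its fixed points are the constant sequences. Writing $\bar n\in M$ for the constant function at $n$, the map
\begin{equation}\label{eq:test}
D\longrightarrow\mathrm{Fix}(D)^\NN,\qquad z\longmapsto(z\bar n)_{n\in\NN},
\end{equation}
is therefore bijective when $D\cong Z^\NN$. It follows that $Z\longmapsto Z^\NN$ is fully faithful. It also preserves injections and surjections. We use it to regard $\Set$ as a full subcategory of $\cat D$.

As in coarse geometry, call two elements of $\NN^\NN$ \defemph{close} if their difference is bounded. The quotient $\mathbb B$ of $\NN^\NN$ by closeness is an $M$-set with more than one element and exactly one fixed point, namely $[0]$. For any set $Z$, the two surjections
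\begin{equation}\label{eq:halves}
Z\times\NN\longrightarrow Z\times\NN,\qquad(z,k)\longmapsto(z,\lfloor k/2\rfloor)\quad\text{and}\quad(z,k)\longmapsto(z,\lceil k/2\rceil),
\end{equation}
have the pushout $Z^\NN\times\mathbb B$ in $\cat D$, both coprojections being the evident quotient map. Indeed, a step within the kernel of either map changes each entry of a sequence of natural numbers by at most $1$. Conversely, $2c$ alternating steps connect any two such sequences whose difference is bounded by $c$.

\begin{example}\label{ex:set}
Let $\Lambda$ and $\Lambda'$ be two copies of the set of real numbers, and put
\begin{gather*}
E=\NN,\qquad N=\{0,1\}\times\NN,\qquad I=N\sqcup\Lambda,\qquad X=X_1=X_2=I\times\NN,\\
J=X\sqcup\Lambda',\qquad Y=Y_1=Y_2=J\times\NN,\\
S=(N\times\{0,2\})\sqcup\Lambda'\subseteq J,\qquad W=E\times\{0,2\}.
\end{gather*}
Let $q_1,q_2$ and $p_1,p_2$ be the maps (\ref{eq:halves}), so that $\bar X=I^\NN\times\mathbb B$ and $\bar Y=J^\NN\times\mathbb B$. Define $\ell\colon J\longrightarrow\NN$ by $\ell((j,n),2)=n$ for $(j,n)\in N$, and by $\ell=0$ elsewhere. Put
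\[
x(z)=(z,0),\qquad s(z)=(z,\ell(z)),\qquad\iota_j(n)=(j,n),\qquad w_j(n,k)=((j,n),k).
\]
Let $P$ be the $M$-set of sequences in $N\times\{0,2\}$ on which $\ell$ is bounded. Let $Q$ be the $M$-set of sequences in $W$ on which $\ell w_0=\ell w_1$ is bounded. The arrows $P\to X$, $P\to S$ and $Q\to W$ are inclusions, and $Q\to P$ is induced by $w_j$. The arrows $P\to N$ and $Q\to E$ are induced by the first projections; they are surjective because $\ell$ vanishes on $N\times\{0\}$. Finally $N\to\bar X$ is $a\longmapsto(a,[0])$.

The composites $X\to\bar Y$ and $S\to\bar Y$ are $a\longmapsto(a,[0])$ and $a\longmapsto(a,[\ell a])$. They are injective, and their pullback is $P$. Both $q_1$ and $q_2$ are injective on $N\times\{0,2\}$. The map (\ref{eq:test}) is not injective for $\bar X$ and $\bar Y$, and not surjective for $P$ and $Q$, so these four objects are hidden. The maps $w_0,w_1$ miss $\Lambda'$, so they do not form a coproduct diagram. The rest of (L1)--(L3) can be read off from the formulas.

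For $a\in N$ put
\[
i(a)=i_S(a)=(a,0),\quad i_Y(a)=((a,0),0),\quad r(a,k)=a,\quad t'(a,2)=(a,1),\quad t(a,2)=(a,0).
\]
Let $r$ be constant on $\Lambda\times\NN$, and let $t$ and $t'$ be the identity outside $N\times\{2\}$. Then (L4) holds. Let $\pi$ be the projection $\bar Y\longrightarrow J^\NN$ followed by a retraction $J\longrightarrow X$ which sends $\Lambda'$ to a point of $N\times\{0\}$. The image of $\pi_S$ is $N\times\{0,2\}$, where $t$ and $ir$ agree, so (L5) holds. For (L6) take $i_W(n)=(n,0)$ and $r_W(n,k)=n$. Thus we have a link over $\Set$.
\end{example}

\subsection{A link over an additive category}

We call an additive category \defemph{semisimple} if each of its morphisms is a split epimorphism followed by a split monomorphism. For an abelian category this means that all monomorphisms split.

Let $\cat C$ be a large additive category in which idempotents split, and let $f\colon A\longrightarrow B$ be a morphism with no such factorisation. In particular $A$ and $B$ are non-zero. We take for $\cat D$ the free abelian category on $\cat C$ \cite{Freyd,Adelman}; see \cite{Posur} for a recent account. We use only that $\cat D$ is a large abelian category containing $\cat C$ as a full additive subcategory, and that the objects of $\cat C$ are both projective and injective in $\cat D$.

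The kernel $K$ of $f$ in $\cat D$ is hidden. Otherwise it would be injective, so the image of $f$ would be a direct summand of $A$. That image would then be injective, hence a direct summand of $B$, and it would be isomorphic to an object of $\cat C$. This contradicts the choice of $f$. Dually, the cokernel $K'$ of $f$ is hidden. Since idempotents split in $\cat C$, every object having $K$ or $K'$ as a direct summand is hidden too.

\begin{example}\label{ex:additive}
Write $\hat Z=Z\oplus Z$ for objects, with coprojections $\iota_0,\iota_1$, and write $\hat f=f\oplus f$. Put
\begin{gather*}
E=B,\qquad N=\hat E,\qquad W=E\oplus A,\qquad Q=E\oplus K,\qquad P=N\oplus\hat K,\\
X=N\oplus\hat A\oplus\hat A\oplus\hat A\oplus\hat B,\qquad X_1=X_2=S=N\oplus\hat A\oplus\hat B,\qquad\bar X=N\oplus\hat K',\\
\bar Y=X\oplus\hat B\oplus\hat B,\qquad Y_1=Y_2=\bar Y\oplus B,\qquad Y=\bar Y\oplus B\oplus B.
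\end{gather*}
We describe matrices of morphisms by their effect on generalised elements. Put
\[
q_1(n,a_1,a_2,a_3,b)=(n,a_2,b),\qquad q_2(n,a_1,a_2,a_3,b)=(n,a_1,b-\hat fa_3).
\]
The sum of their kernels is $0\oplus\hat A\oplus\hat A\oplus\hat A\oplus\operatorname{im}\hat f$. So their pushout is $\bar X$, with both coprojections given by $(n,a,b)\longmapsto(n,[b])$. Put $p_k(y,b_1,b_2)=(y,b_k)$, so that the pushout of $p_1,p_2$ is $\bar Y$. Let $x$ and $s$ be the split monomorphisms
\[
X\to\bar Y,\ \ z\longmapsto(z,0,0),\qquad S\to\bar Y,\ \ (n,a,b)\longmapsto((n,a,a,0,0),\hat fa,b),
\]
followed by the coprojection into $\bar Y\oplus B$. The pullback of the two displayed maps is $P$, embedded in $X$ by $(n,k)\longmapsto(n,k,k,0,0)$ and in $S$ by $(n,k)\longmapsto(n,k,0)$. Both composites $P\to X_k$ are $(n,k)\longmapsto(n,k,0)$, and hence monic. Put $w_j(c,a)=(\iota_jc,\iota_ja,0)$, and let $Q\to P$ be its restriction. The remaining arrows are the evident inclusions and projections.

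The pair $w_0,w_1$ is not a coproduct diagram, because $\id_S$ and $(n,a,b)\longmapsto(n,a,0)$ are distinct endomorphisms of $S$ which agree on both. The rest of (L1)--(L3) follows from the formulas, as $A$ and $B$ are non-zero. For (L4)--(L6), let $i,i_S,i_Y,i_W$ be the inclusions of the first summand ($N$ or $E$), let $r,r_W,\pi$ be the first projections, and put
\[
t'(n,a_1,a_2,a_3,b)=(n,a_1,0,a_3,b),\qquad t(n,a_1,a_2,a_3,b)=(n,0,0,a_3,b).
\]
Then $\pi_S(n,a,b)=(n,a,a,0,0)$, and all the required equations hold. Thus we have a link over $\cat C$.

The same diagram is a link over any full subcategory of $\cat C$ which contains $0$ and the non-hidden objects above.
\end{example}

\subsection{The functor associated with two graphs}

Fix a link over $\cat C$, and graphs $\Gamma$ and $H$. An \defemph{arc} of $\Gamma$ is an ordered pair $e=(v_0,v_1)$ of adjacent vertices. The poset $R_{\Gamma,H}$ has the following elements:
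\begin{itemize}
\item a least element $0$;
\item an element $E_h$ for each vertex $h$ of $H$, and an element $N_d$ for each edge $d$ of $H$;
\item an element $W_v$ for each vertex $v$ of $\Gamma$;
\item for each arc $e$, elements $S_e,X_e,X_{1,e},X_{2,e},Y_e,Y_{1,e},Y_{2,e}$, and also $\bar Y_e$ unless $\bar Y$ is hidden.
\end{itemize}
The order is generated by $E_h\le N_d$ for $h\in d$, by $W_{v_j}\le S_e$ for $e=(v_0,v_1)$, and by the arrows of (\ref{eq:link}) between the elements indexed by a common arc. Define $L_{\Gamma,H}\colon R_{\Gamma,H}\longrightarrow\cat C$ by sending $N_d$ to a copower $d\cdot E\cong N$, with its coprojections, and by dropping the indices elsewhere. The inequality $W_{v_j}\le S_e$ is sent to $w_j$. We put $V_{\Gamma,H}=L_{\Gamma,H}^\sharp$.

Observe that no element indexed by $\Gamma$ is comparable with an element indexed by $H$.

\begin{proposition}\label{prop:graph}
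If $\Gamma$ has no isolated vertex, then $V_{\Gamma,H}$ is realisable if and only if there is a graph homomorphism $\Gamma\longrightarrow H$.
\end{proposition}
\begin{proof}
Let $\varphi\colon\Gamma\longrightarrow H$ be a homomorphism. Enlarge $R_{\Gamma,H}$ to a poset $R_\varphi$ by adding elements $Q_v$, $P_e$, $\bar X_e$ and, if it is missing, $\bar Y_e$, all above $0$. For each arc $e=(v_0,v_1)$ and each $j$, impose the inequalities given by (\ref{eq:link}), reading $W,Q,E,N$ as $W_{v_j},Q_{v_j},E_{\varphi(v_j)},N_{\varphi(e)}$. Identify $N$ with $\varphi(e)\cdot E$ through the bijection $j\longmapsto\varphi(v_j)$.

The functor $L_{\Gamma,H}$ extends to $L_\varphi\colon R_\varphi\longrightarrow\cat D$. To see this, consider a path of generating inequalities which does not start at $0$ and is not contained in one copy of (\ref{eq:link}). It passes through some $E_h$ or $N_d$, and can continue only to some $N_d$ or $\bar X_e$. If it starts at $Q_v$, the square formed by $Q,P,E,N$ shows that its composite equals that of the path through $E_{\varphi(v)}$. Otherwise it is the only path between its endpoints.

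The strict inequalities not involving $0$ are those in the following table, where $j$ ranges over $\{0,1\}$ and $k\in\{1,2\}$, together with three further kinds.
\[
\begin{array}{l|l|l}
\text{element}&\text{proper subobjects other than }0&\text{proper quotients}\\\hline
Q_v&&E_{\varphi(v)}\\
W_v&Q_v&\\
N_d&E_h\ (h\in d)&\\
P_e&Q_{v_j}&N_{\varphi(e)}\\
S_e&P_e,\ W_{v_j},\ Q_{v_j}&\\
X_e&P_e,\ Q_{v_j}&X_{1,e},\ X_{2,e},\ \bar X_e\\
X_{k,e}&P_e,\ Q_{v_j}&\bar X_e\\
\bar X_e&N_{\varphi(e)},\ E_{\varphi(v_j)}&\\
Y_e&&Y_{1,e},\ Y_{2,e},\ \bar Y_e\\
Y_{1,e}&X_e,\ P_e,\ Q_{v_j}&\bar Y_e\\
Y_{2,e}&S_e,\ P_e,\ W_{v_j},\ Q_{v_j}&\bar Y_e\\
\bar Y_e&X_e,\ S_e,\ P_e,\ W_{v_j},\ Q_{v_j}&
\end{array}
\]
The further kinds are $Q_v<N_d$, $Q_v<\bar X_e$ and $P_{e'}<\bar X_e$. They factor as a proper quotient followed by a proper subobject, through $E_{\varphi(v)}$, $E_{\varphi(v)}$ and $N_{\varphi(e')}$ respectively. Hence they are sent to morphisms which are neither monic nor epic, and (S1) holds.

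The four composites named in (L1) are not invertible, because $P$ is hidden. Each entry of the table is sent to a composite of monomorphisms, or of epimorphisms, each of which is drawn in (\ref{eq:link}) or is one of these four. Together with the fact that no object of the link is initial, this gives (S0).

The incomparable pairs of quotients are $(X_{1,e},X_{2,e})$ and $(Y_{1,e},Y_{2,e})$, so (S3) follows from (L2). By (L2), the incomparable pairs of subobjects have the following pullbacks:
\begin{itemize}
\item $X_e$ and $S_e$ meet in $P_e$;
\item $W_{v_j}$ meets each of $X_e$ and $P_e$ in $Q_{v_j}$;
\item each of $W_{v_0},Q_{v_0}$ meets each of $W_{v_1},Q_{v_1}$ in $0$;
\item the two subobjects $E_h$ of $N_d$ meet in $0$.
\end{itemize}
So (S2) holds, and $L_\varphi^\sharp$ is realisable by Proposition~\ref{prop:CR}. The added elements are sent to hidden objects, and they create no new inequality between the old elements. Hence the restriction of $L_\varphi^\sharp$ to $\cat C$ is $V_{\Gamma,H}$, which is realisable by Lemma~\ref{lem:base}.

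\medskip

Conversely, identify the domain of $V_{\Gamma,H}$ with some $\Mod(\mathsf T,\Phi)$. For an arc $e$ and a vertex $v$ put
\[
\zeta_e=r\xi_{X_e}i,\qquad\zeta_v=r_W\xi_{W_v}i_W.
\]
By Lemma~\ref{lem:force}, and because every vertex lies on an arc, these are model structures on $N$ and $E$. Moreover $\iota_j\colon(E,\zeta_{v_j})\longrightarrow(N,\zeta_e)$ is a homomorphism for $e=(v_0,v_1)$. As objects of $R^\sharp_{\Gamma,H}$, these models have first components $\rho_e$ and $\rho_v$. The cospan $\rho_{v_0}\le\rho_e\ge\rho_{v_1}$ is sent to a cospan isomorphic to $\iota_0,\iota_1$. So $\rho_{v_0}$ and $\rho_{v_1}$ are non-zero subobjects of $\rho_e$ whose pullback in $\cat D$ is $0$, and they form a coproduct diagram in $\cat C$.

The part of the table which concerns $R_{\Gamma,H}$ does not involve $\varphi$. It shows that there are only two kinds of such disjoint pairs. One consists of the two subobjects $E_h$ of some $N_d$. The other consists of the two copies of $W$ in some $Z\in\{S,Y_2,\bar Y\}$. If the latter formed a coproduct diagram, then $w_0,w_1$ would induce a section of the monomorphism $S\longrightarrow Z$. This monomorphism would be invertible and $w_0,w_1$ would be a coproduct diagram, contrary to (L3).

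Thus $\rho_e=N_d$ for an edge $d=\{h_0,h_1\}$ with $\rho_{v_j}=E_{h_j}$. Since $\rho_v$ depends only on $v$, the equation $\rho_v=E_{\varphi(v)}$ defines a homomorphism $\varphi\colon\Gamma\longrightarrow H$.
\end{proof}

\begin{definition}
A large category $\cat C$ is \defemph{wild} if there is a fully faithful functor $J\colon\cat C_1\longrightarrow\cat C$, where $\cat C_1$ is either $\Set$ or a large, non-semisimple additive category in which idempotents split. We then write $V_{\Gamma,H}$ for $(JL_{\Gamma,H})^\sharp$, using the link over $\cat C_1$ constructed above.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cat C$ be a wild category, and let $\Gamma$ and $H$ be graphs, the former without isolated vertices. The functor $V_{\Gamma,H}$ into $\cat C$ is realisable if and only if there is a graph homomorphism $\Gamma\longrightarrow H$.
\end{theorem}
\begin{proof}
Combine Examples~\ref{ex:set} and~\ref{ex:additive} with Proposition~\ref{prop:graph} and Lemma~\ref{lem:base}.
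\end{proof}

For instance, $V_{K_{\mathbb R},K_{\omega_1}}$ is the forgetful functor of a category of models if and only if the continuum hypothesis holds.

\section{The recognition problem}\label{sec:recognition}

\subsection{Logical axioms}

We regard $V\colon\cat A\longrightarrow\cat C$ as a structure whose sorts are the objects and morphisms of $\cat A$ and $\cat C$, equipped with the two category structures and with $V$. We may add arbitrary constants and relations on the fixed category $\cat C$. Recall that $\mathcal L_{\infty\lambda}$ allows arbitrary conjunctions and disjunctions, and quantification over fewer than $\lambda$ variables at a time.

\begin{theorem}\label{thm:logic}
Let $\cat C$ be wild and let $\lambda$ be an infinite cardinal. There are two functors into $\cat C$ which satisfy the same sentences of $\mathcal L_{\infty\lambda}$, and exactly one of which is realisable.
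\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $V_{K_\lambda,K_\lambda}$ is realisable and $V_{K_{\lambda^+},K_\lambda}$ is not. Every object or morphism of either domain involves only finitely many vertices of the first graph. A bijection between subsets of $\lambda$ and $\lambda^+$ of cardinality less than $\lambda$ induces an isomorphism over $\cat C$ between the full subcategories involving only those vertices. Any such bijection can be extended so as to cover fewer than $\lambda$ further vertices on either side. By induction on formulas, these partial isomorphisms, taken together with the identity on $\cat C$, preserve the truth of all formulas of $\mathcal L_{\infty\lambda}$.
\end{proof}

\subsection{Complexity}

By Proposition~\ref{prop:upper}, realisability is expressed by one existential second-order sentence. Indeed, words of length at most $2$ are tuples of bounded length, and the three conditions on $\approx$ are first-order. The resulting upper bounds are attained.

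\begin{theorem}\label{thm:complexity}
There is a finite category $\cat C_0$ with the following properties.
\begin{enumerate}
\item Deciding whether a functor from a finite category to $\cat C_0$ is realisable is NP-complete.
\item The set of realisable functors from countable categories to $\cat C_0$, coded as structures on $\NN$, is $\Sigma^1_1$-complete. In particular it is not Borel.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds follow from Proposition~\ref{prop:upper}. Apply Example~\ref{ex:additive} to the category of finite abelian groups and the inclusion $f\colon\mathbb Z/2\longrightarrow\mathbb Z/4$. Let $\cat C_0$ be the full subcategory on $0$ and the non-hidden objects of the link. It is finite, and Proposition~\ref{prop:graph} applies to it.

For finite $\Gamma$ without isolated vertices, $V_{\Gamma,K_3}$ can be computed in polynomial time, and it is realisable exactly when $\Gamma$ is $3$-colourable. This problem is NP-complete \cite{GJS}.

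For a tree on $\NN$, let $H$ be the graph joining its distinct comparable nodes. Then $V_{K_\omega,H}$ depends on the tree in a Borel way. It is realisable exactly when $H$ has an infinite clique, that is, when the tree has an infinite branch. The set of such trees is $\Sigma^1_1$-complete \cite[Theorem~27.1]{Kechris}.
\end{proof}

\subsection{Lifting properties}

A morphism $u$ of $\CAT/\cat C$ defines a \defemph{lifting condition} on $V$, namely that every morphism from the domain of $u$ to $V$ extends along $u$. It defines a \defemph{unique lifting condition} if we require the extension to be unique. The creation of coequalisers in Beck's theorem is a family of unique lifting conditions. A class defined by any family of unique lifting conditions is closed under equalisers. A class defined by any family of conditions of either kind is closed under retracts.

\begin{corollary}\label{cor:equaliser}
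If $\cat C$ is wild, the realisable functors are not closed under equalisers in $\CAT/\cat C$. Hence no family of unique lifting conditions characterises them.
\end{corollary}
\begin{proof}
Let $H$ be the disjoint union of two copies of $K_2$. The two inclusions induce morphisms $V_{K_2,K_2}\rightrightarrows V_{K_2,H}$ between realisable functors. Their equaliser is $V_{K_2,\emptyset}$, which is not realisable.
\end{proof}

Over $\Set$, a variant of the construction excludes lifting conditions altogether.

\begin{theorem}\label{thm:retract}
The realisable functors are not closed under retracts in $\CAT/\Set$. Hence no family of lifting conditions, unique or not, characterises them.
\end{theorem}
\begin{proof}
In Example~\ref{ex:set}, discard $W$, $Q$ and $E$. Let $W'=(N\times\{2\})\sqcup\Lambda'\subseteq S$, and let $Q'$ be the pullback of $W'$ and $P$ over $S$. Thus $Q'$ consists of the sequences in $N\times\{2\}$ on which $\ell$ is bounded. It is hidden, and the composite $Q'\to P\to N$ is a non-invertible monomorphism.

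For sets $A$ and $B$, let $R$ be the poset with a least element $0$, an element $N_b$ for each $b\in B$, and a copy of $1,W',S,X,X_1,X_2,Y,Y_1,Y_2$ for each $a\in A$. Each copy is ordered by the arrows of (\ref{eq:link}), together with $W'\mono S$ and $W'\epi1$. Let $V'_{A,B}=L^\sharp$ for the evident $L\colon R\longrightarrow\Set$. We claim that $V'_{A,B}$ is realisable if and only if $|A|\le|B|$. The theorem follows, since identifying the two elements $N_b$ exhibits $V'_{2,1}$ as a retract of $V'_{2,2}$.

Let $\beta\colon A\longrightarrow B$ be injective. For each $a$, add hidden elements $Q'_a,P_a,\bar X_a,\bar Y_a$. Order them by (\ref{eq:link}), reading $N$ as $N_{\beta(a)}$, and by $Q'_a\le W'_a$ and $Q'_a\le P_a$. The table in the proof of Proposition~\ref{prop:graph} changes as follows. The entries $W_{v_j}$ and $Q_{v_j}$ become $W'_a$ and $Q'_a$, and each of these has the single proper quotient $1_a$. As $\beta$ is injective, $Q'_a$ is the only non-zero proper subobject of $N_{\beta(a)}$. The non-zero proper subobjects of $\bar X_a$ are $N_{\beta(a)}$ and $Q'_a$. The only other strict inequality not involving $0$ is $P_a<\bar X_a$, which factors through $N_{\beta(a)}$. The incomparable pairs of subobjects are $(X,S)$, $(X,W')$ and $(P,W')$, with pullbacks $P$, $Q'$ and $Q'$. So we again have a subquotient diagram, and restricting to $\Set$ shows that $V'_{A,B}$ is realisable.

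Conversely, identify the domain of $V'_{A,B}$ with some $\Mod(\mathsf T,\Phi)$. By the first clause of Lemma~\ref{lem:force}, each $\zeta_a=r\xi_{X_a}i$ is a model structure on $N$. The only elements of $R$ sent to countably infinite sets are the $N_b$. So $(N,\zeta_a)\cong N_{\beta(a)}$ for some $\beta(a)\in B$.

Define the \emph{type} of a point $z\colon1\longrightarrow Z$ of a model $(Z,\xi)$ to be $!\,\xi z\in\Phi_T(1,1)$, where $!\colon Z\longrightarrow1$. Homomorphisms preserve types. Using $q_1$ and $q_2$, we see that the type of a point of $X_a$ depends only on its first coordinate. Using $p_1$ and $p_2$, we see that all points of $Y_a$, $Y_{1,a}$ and $Y_{2,a}$ with a given first coordinate have the same type. Hence, for $n\in N$, the following points have the same type:
\[
n\in(N,\zeta_a),\qquad(n,0)\in X_a,\qquad(n,2)\in X_a,\qquad(n,2)\in S_a,\qquad(n,2)\in W'_a.
\]
The last of these has type $\xi_{1_a}$. The objects $1_a$ are distinct models on the same set, so the elements $\xi_{1_a}$ are distinct. Therefore the models $(N,\zeta_a)$ are pairwise non-isomorphic, and $\beta$ is injective.
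\end{proof}

\section{Structure-semantics adjunctions}\label{sec:strsem}

Over a wild base, the adjunction $\Phi^{(-)}\dashv\Mod(\mathsf U,-)$ of Section~\ref{subsec:words} is not idempotent. Otherwise the realisable functors would form a reflective subcategory of $\CAT/\cat C$, contrary to Corollary~\ref{cor:equaliser}. One might hope that each individual category of models is nevertheless recovered by one of the adjunctions (\ref{eq:strsem}), for a well-chosen metamodel. We show that this is false.

We first recall the description of (\ref{eq:strsem}) from \cite[Section~9]{Fujii}. Let $\Phi$ be a metamodel of $\cat M$ in $\cat C$. For $V\colon\cat A\longrightarrow\cat C$, the monoid $\Str(V)$ in $\widehat{\cat M}$ is given by
\[
\Str(V)(F)=\int_{A\in\cat A}\Phi_F(VA,VA).
\]
The category $\Sem\,\Str(V)$ consists of the models of this monoid with respect to the extension $G\longmapsto\widehat{\cat M}(G,\Phi_{(-)}(B,C))$ of $\Phi$ to $\widehat{\cat M}$. It is a category of models in our sense, since we may restrict to the monoidal subcategory of $\widehat{\cat M}$ generated by $\Str(V)$. The unit sends $A$ to the object $VA$ equipped with evaluation $u\longmapsto u_A$.

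\begin{theorem}
Let $\cat C$ be wild. There is a realisable functor $V$ into $\cat C$ such that, for every metatheory $\cat M$ and every metamodel of $\cat M$ in $\cat C$, the unit $V\longrightarrow\Sem\,\Str(V)$ is not invertible. In particular, the structure-semantics adjunction of every metamodel which realises $V$ fails to be idempotent.
\end{theorem}
\begin{proof}
Let $H$ be the disjoint union of two edges, and let $V=V_{K_2,H}$, which is realisable by Theorem~\ref{thm:main}. Suppose that the unit is invertible, so that it identifies the domain $\cat A$ of $V$ with a category of models. Fix an arc $e$ of $K_2$. The proof of Proposition~\ref{prop:graph}, applied after pulling back along $J$, gives an object $A$ isomorphic to some $N_d$ whose structure is $r\xi_{X_e}i$. This means that
\[
u_A=r\,u_{X_e}\,i\qquad\text{for all }F\in\cat M\text{ and }u\in\Str(V)(F).
\]
Let $\theta$ be the automorphism of $\cat A$ over $\cat C$ induced by exchanging the two edges of $H$. It fixes $X_e$ and moves $A$. If $u$ belongs to $\Str(V)(F)$, then so does the family $(u_{\theta A'})_{A'\in\cat A}$. Applying the displayed equation to both families gives
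\[
u_{\theta A}=r\,u_{X_e}\,i=u_A.
\]
So the unit identifies the distinct objects $A$ and $\theta A$, a contradiction. The last assertion follows because the unit of an idempotent adjunction is invertible on the essential image of the right adjoint.
\end{proof}

\end{document}
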